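\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{q}{Question}

\def\Q{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\c{\mathcal{C}}
\def\Sel{\mathrm{Sel}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\title{Selmer companions of every level up to twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two elliptic curves are $n$-Selmer companions if their $n$-Selmer groups are isomorphic after every simultaneous quadratic twist. Infinite families of non-isogenous companions over $\Q$ were known for $n=2$ and $n=3$. We construct such families for every $n\le12$, with the companionship holding over every number field. For $n=2,3,4,5,7$ we show that companions are Zariski dense among pairs of $j$-invariants. For $n=6,8,10,12$ our pairs consist of a curve and one of its quadratic twists; in all other cases they remain non-isogenous over $\Qb$.
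\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

Following Mazur and Rubin \cite{MR}, two elliptic curves $E_1,E_2$ over a number field $K$ are \textit{$n$-Selmer companions} if
\[\Sel_n(E_1^\chi/K)\simeq\Sel_n(E_2^\chi/K)\]
for every quadratic character $\chi$ of $K$. An isogeny of degree prime to $n$ produces companions, so the interest lies in non-isogenous pairs. Mazur and Rubin gave a sufficient criterion and individual examples over $\Q$, including ones for $n=4,5,7,9$. Spencer \cite{Sp} found one-parameter families for $n=3$. Naccarato \cite[Theorem 2]{Nac} then proved that there are infinitely many non-isogenous pairs over $\Q$ which are $2$-Selmer companions over every number field. Some of these pairs also have isomorphic $4$-Selmer groups for one particular twist over $\Q$, but they need not be $4$-Selmer companions \cite[\S5.2]{Nac}. To our knowledge, no infinite family was known for any $n\ge4$.

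The known constructions start from an \textit{$m$-congruence}, that is, a Galois-equivariant isomorphism $\phi:E_1[m]\to E_2[m]$, where $m$ is a multiple of
\[n^*=\begin{cases}n&\text{if $n$ is odd,}\\2n&\text{if $n$ is even.}\end{cases}\]
Families of congruent curves have been studied extensively, see \cite{KS,F11,F9,F13,Fr12}. A congruence is not enough, however: the criterion also needs the two curves to have the same primes of potentially multiplicative reduction, and $\phi$ to respect the Tate uniformizations there. This turns the search for companions into a problem about integral points, and by Siegel's theorem most one-parameter families of congruences contain only finitely many solutions.

\subsection{Structure of the paper and main results}

Our main result extends the theorems of Naccarato and Spencer to all levels up to twelve.

\begin{teo}\label{main}
Let $2\le n\le12$. There are infinitely many pairs of elliptic curves over $\Q$, with pairwise distinct pairs of $j$-invariants, which are not isogenous over $\Q$ and are $n$-Selmer companions over every number field. If $n\notin\{6,8,10,12\}$, the two curves can be taken to be non-isogenous over $\Qb$.
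\end{teo}

It is the union of Theorems \ref{dense}, \ref{odd} and \ref{twists} below. In \S\ref{2} we prove a version of the Mazur--Rubin criterion, and use it to extract companions from a rational curve on the moduli surface of congruences having only two ``bad'' points. The key observation is that the parameter may run through the powers of a prime $p$, as long as the degeneration it approaches $p$-adically respects the Tate uniformization at $p$.

In \S\ref{3} we find whole pencils of such curves. This gives more than infinitude, and is new for $n=2$ and $n=3$ as well.

\begin{teo}\label{dense}
Let $n\in\{2,3,4,5,7\}$. The points $(j(E_1),j(E_2))$, for $E_1,E_2$ elliptic curves over $\Q$ which are non-isogenous over $\Qb$ and are $n$-Selmer companions over every number field, are Zariski dense in the plane.
\end{teo}

These are precisely the $n$ for which the moduli surface of $n^*$-congruences has a rational component \cite[Theorem 4]{KS}. In \S\ref{4} we treat two non-rational surfaces, by exhibiting one suitable curve on each. They come from an explicit quartic polynomial and from the polar form of Klein's cubic threefold.

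\begin{teo}\label{odd}
Let $n\in\{9,11\}$. Infinitely many pairs of $j$-invariants are attained by elliptic curves over $\Q$ which are non-isogenous over $\Qb$ and are $n$-Selmer companions over every number field.
\end{teo}

Finally, \S\ref{5} deals with the remaining even levels through non-split Cartan level structures.

\begin{teo}\label{twists}
Let $n\in\{6,8,10,12\}$. Infinitely many integers are $j$-invariants of elliptic curves $E/\Q$ admitting a quadratic twist $E^d$ which is not isogenous to $E$ over $\Q$ and is an $n$-Selmer companion of $E$ over every number field.
\end{teo}

We prove nothing for $n\ge13$; what is expected there is discussed in \S\ref{questions}.

\section{From congruences to companions}\label{2}

\subsection{Local conditions}
Let $E$ be an elliptic curve over a complete discretely valued field, with non-integral $j$-invariant. Its \textit{canonical subgroup} $\c[m]\subset E[m]$ is the image of $\mu_m$ under the Tate uniformization. If $\psi$ is the character of order at most $2$ for which $E^\psi$ is a Tate curve, then $\c[m]\simeq\mu_m\otimes\psi$ and $E[m]/\c[m]\simeq\Z/m\otimes\psi$.

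The following is a variant of \cite[Theorems 3.1 and 6.1]{MR}. It allows good reduction at $2$ when $n$ is even, and it needs no extra factor of $3$ in the level when $3\mid n$.

\begin{prop}\label{crit}
Let $m$ be a multiple of $n^*$ and let $\phi$ be an $m$-congruence between $E_1,E_2$ over $\Q$. Suppose that every prime $\ell$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $\ell\nmid n$, and both $j$-invariants are integral at $\ell$;
\item neither $j$-invariant is integral at $\ell$, and $\phi(\c_1[m])=\c_2[m]$;
\item both curves have good reduction at $\ell$, and $\phi$ extends to an isomorphism of the $m$-torsion group schemes over $\Z_\ell$.
\end{enumerate}
Then $E_1$ and $E_2$ are $n$-Selmer companions over every number field.
\end{prop}

\begin{proof}
Restricting $\phi$, we may assume that $n$ is a power of a prime $p$ and that $m=n^*$. Let $F$ be a completion of a number field, let $A_i=E_i^\chi$ for a quadratic character $\chi$ of $F$, and let $L_i(N)\subset H^1(F,A_i[N])$ be the image of the Kummer map. It suffices to show that $\phi L_1(n)=L_2(n)$. This holds whenever
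\begin{equation}\label{two}
A_i(F)/nA_i(F)\text{ is generated by }A_i(F)[2]\text{ for }i=1,2.
\end{equation}
Indeed, $L_i(n)$ is then zero for odd $n$, and for even $n$ it consists of the classes $\sigma\mapsto\sigma Q-Q$ with $Q\in A_i[2n]$ and $nQ\in A_i(F)$. This settles the archimedean places.

\textit{Case (a).} Here $A_i(F)/nA_i(F)$ is generated by $A_i(F)[p^\infty]$. By \cite[\S2]{ST}, inertia acts on the $p$-adic Tate module through a finite subgroup $I\subset\SL_2(\Z_p)$ with integral traces, which acts faithfully on $A_i[m]$. So $I$ is the same quotient of inertia for both curves. If $I=1$, both $L_i(n)$ are the unramified subgroup $H^1_{\rm ur}$. If $|I|$ is even, then $-1\in I$ and \eqref{two} holds. Otherwise $I$ contains an element $\tau$ of order $3$, and $\det(\tau-1)=3$. Thus \eqref{two} holds unless $p=3$ and both groups $A_i(F)[3^\infty]$ have order $3$.

In this last case $H^1(F,A_i[n])$ has order $9$ by local duality and the Euler characteristic formula, while $L_i(n)$ and $H^1_{\rm ur}$ have order $3$. These two subgroups are distinct. For let $nQ$ generate $A_i(F)[3]$; if its Kummer class were unramified, then $\tau$ would fix $Q-R$ for some $R\in A_i[n]$, forcing $Q-R\in A_i[3]$ and $nQ=0$. Hence $H^1(F,A_i[n])\simeq\F_3^2$. The Tate pairing on this plane is symmetric and nondegenerate, so it has at most two isotropic lines, and these are $H^1_{\rm ur}$ and $L_i(n)$. As $\phi$ preserves $H^1_{\rm ur}$ and multiplies the pairing by a unit, we are done.

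\textit{Cases (b) and (c).} In case (b) we have $\psi_1=\psi_2$, because $m\ge3$. So there is an extension $F'/F$ of degree at most $2$ over which both $A_i$ are Tate curves in case (b), and over which $\chi$ is trivial in case (c). The Kummer image $L_i'\subset H^1(F',A_i[m])$ is the image of $H^1(F',\c_i[m])$, respectively of the flat $H^1$ of the $m$-torsion group scheme over $\mathcal O_{F'}$ \cite[Lemma 5.4, Proposition 5.8]{MR}. Hence $\phi L_1'=L_2'$, and it is enough to prove
\[L_i(n)=[m/n]_*\,\mathrm{res}_{F'/F}^{-1}(L_i').\]
The right side contains $[m/n]_*L_i(m)=L_i(n)$. Conversely, a class restricting into $L_i'$ has image in $H^1(F,A_i)$ killed by $2$ and by $m$. That image is therefore killed by $m/n$, which gives the other inclusion.
\end{proof}

\subsection{The surface of congruences}
For $m\ge3$, let $X(m)/\Q$ be the compactified moduli curve of elliptic curves with a basis of the $m$-torsion, and put
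\[Z(m)=\bigl(X(m)\times X(m)\bigr)/\GL_2(\Z/m).\]
This normal surface has a finite map $(j_1,j_2)$ to $\P^1\times\P^1$, and away from $j_i=\infty$ it classifies triples $(E_1,E_2,\phi)$. A point over a field $k$ with $j_1,j_2\notin\{0,1728,\infty\}$ comes from a triple over $k$: for any choice of the two curves, $\phi$ is equivariant up to a quadratic character, by which we twist $E_2$. We write $Z(m,1)$ for the geometrically irreducible component where $\phi$ preserves the Weil pairing.

Each cusp of $X(m)$ has a canonical subgroup, viewed inside $(\Z/m)^2$. Let $\Sigma\subset Z(m)$ be the finite set of images of pairs of cusps with the same canonical subgroup.

For a prime $\ell$, the locus $|j|_\ell>1$ in $X(m)(\Qb_\ell)$ is a disjoint union of open \textit{Tate discs} $|q^{1/m}|_\ell<1$, one around each cusp. The canonical subgroup is constant on each disc. For $\ell\nmid m$, these are the residue discs of the cusps in the smooth model of $X(m)$ \cite[Ch.~VII]{DR}. Let $\Omega_\ell\subset Z(m)(\Q_\ell)$ consist of the images of pairs of points lying in Tate discs with the same canonical subgroup. This is an open set containing $\Sigma(\Q_\ell)$, and a triple representing a point of $\Omega_\ell$ satisfies condition (b) at $\ell$.

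For a morphism $f$ from a curve to $Z(m)$, we define the \textit{boundary} $\partial f$ as the set of geometric points outside $f^{-1}(\Sigma)$ at which $j_1$ or $j_2$ is infinite.

\begin{prop}\label{spec}
Let $m$ be a multiple of $n^*$, and let $f:\P^1\to Z(m)$ be a morphism over $\Q$ whose boundary consists of two points $c,c'$. Assume that
\begin{enumerate}[(i)]
\item $f(t_0)\in\Sigma$ for some $t_0\in\P^1(\Q)$;
\item exactly one of $j_1,j_2$ is infinite at $c$;
\item for some prime $p$, the point $c$ is defined over $\Q_p$ and $f(c)\in\Omega_p$.
\end{enumerate}
Then infinitely many points of $f(\P^1(\Q))$ are represented by curves which are non-isogenous over $\Qb$ and are $n$-Selmer companions over every number field.
\end{prop}

\begin{proof}
The hypotheses imply that $j_1,j_2$ are nonconstant on $\P^1$. The field of definition $K$ of $c$ is $\Q$ or a quadratic field. By (iii) it comes with a prime $\mathfrak p\mid p$, and $p$ splits in the quadratic case. Let $u$ be the function with divisor $(c)-(c')$ and $u(t_0)=1$. It identifies $\P^1(\Q)\setminus\partial f$ with $\Q^\times$, respectively with the elements of norm $1$ in $K$. Put $\epsilon=p$, respectively $\epsilon=\pi/\bar\pi$ with $\pi$ a generator of a positive power of $\mathfrak p$. Define $t_k\in\P^1(\Q)$ by $u(t_k)=\epsilon^k$.

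Choose a finite set of primes $S$, containing $p$ and the divisors of $m$, outside which $u$ is a coordinate on $\P^1$, the map $f$ extends to the integral model of $Z(m)$, and $j_1,j_2$ keep their degrees under reduction. Let $\ell\notin S$, and suppose that $j_1(t_k)$ or $j_2(t_k)$ is not integral at $\ell$. Then $t_k$ has the same reduction as a pole $t'$ of $j_1$ or $j_2$. Since $u(t_k)$ is a unit at $\ell$, we have $t'\notin\partial f$, so $f(t')\in\Sigma$. The points $f(t_k)$ and $f(t')$ lift to pairs lying in the same residue discs, whence $f(t_k)\in\Omega_\ell$. Thus (a) or (b) holds at every $\ell\notin S$.

If $k$ is large and sufficiently divisible, $t_k$ is close to $c$ in $\P^1(\Q_p)$, and close to $t_0$ in $\P^1(\Q_\ell)$ for the other $\ell\in S$. So $f(t_k)\in\Omega_\ell$ for all $\ell\in S$. Discarding the finitely many $k$ for which some $j_i(t_k)\in\{0,1728,\infty\}$, we obtain companions by Proposition \ref{crit}.

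These curves have no complex multiplication, as their $j$-invariants are not integral. If they are isogenous over $\Qb$, a cyclic isogeny between them is unique up to sign, so its kernel is Galois stable. Its degree $N$ is then at most $163$, by the theorem of Mazur and Kenku \cite{Ma,Ke}. The modular polynomial $\Phi_N$ is monic in each variable up to sign, so (ii) shows that $\Phi_N(j_1,j_2)$ is not identically zero on $\P^1$. Only finitely many $k$ are therefore excluded.
\end{proof}

\section{Pencils of companions}\label{3}

Throughout this section $m\in\{5,6,7,8\}$ and $N=m+1$. Let $\tilde Z$ be the minimal resolution of $Z(m,1)$, let $C_i\subset\tilde Z$ be the strict transform of $\{j_i=\infty\}$, and let $B$ be the reduced preimage of $\{j_1=\infty\}\cup\{j_2=\infty\}$. A cyclic $N$-isogeny induces an $m$-congruence preserving the Weil pairing. We thus get a map $X_0(N)\to\tilde Z$ over $\Q$, whose image we call $H$. The study of such Hecke curves on the resolved surface follows Hirzebruch's method for Hilbert modular surfaces; see \cite{KS} for the present setting.

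\begin{lem}\label{hecke}
The curve $H$ is smooth of genus $0$, with $H^2=0$ and $H\cdot C_1=H\cdot C_2=1$. It meets $B$ only above $\Sigma$. The point $x_0=H\cap C_2$ lies on an exceptional curve $\Theta\simeq\P^1_\Q$ above $\Sigma$.
\end{lem}

\begin{proof}
The difference of two $N$-isogenies $E_1\to E_2$ has degree at most $4N<m^2$. So two such isogenies which agree on $E_1[m]$ are equal. It follows that $Y_0(N)$ injects into $Z(m,1)$, and that each pair (curve, subgroup) has the same automorphisms as the corresponding triple. In local uniformizing coordinates, $H$ is the graph $\tau_2=N\tau_1$. Hence $Y_0(N)$ embeds in the smooth locus, except at its $\nu_3$ elliptic points of order $3$; here $\nu_3=2$ for $N=7$ and $\nu_3=0$ otherwise, and there are no elliptic points of order $2$. Near an elliptic point, $H$ is the image of the line $s'=s$ in the quotient of the $(s,s')$-plane by the scalar action of $\mu_3$. It is therefore smooth in the resolution, which has coordinates $(s^3,s'/s)$.

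Isogenies of degree prime to $m$ respect canonical subgroups, so the cusps map to $\Sigma$. The pole orders $(w_1,w_2)$ of $(j_1,j_2)$ at the cusps are $(1,N)$, $(N,1)$ and
\[(2,3),(3,2)\ \text{ for }N=6;\qquad(1,2),(2,1)\ \text{ for }N=8;\qquad(1,1),(1,1)\ \text{ for }N=9.\]
At the image of a cusp, $Z(m,1)$ has the cyclic quotient singularity $\frac1m(1,\rho)$ in the coordinates $q_1^{1/m},q_2^{1/m}$, where $\rho\equiv w_2/w_1\pmod m$. Its resolution is toric, for the lattice $m\Z^2+\Z(1,\rho)$ of orders of $(q_1,q_2)$. The rays $(m,0)$ and $(0,m)$ correspond to $C_1$ and $C_2$.

For $\rho=1$ the only exceptional ray is $(1,1)$. As $(1,N)=(1,1)+(0,m)$, the cusp $(1,N)$ maps to the point $x_0$ where $C_2$ meets an exceptional curve $\Theta$, and $H$ is transversal to both. This cusp is rational, so $\Theta\simeq\P^1_\Q$. The cusp $(N,1)$ behaves symmetrically. Each remaining pair $(w_1,w_2)$ is itself an exceptional ray: those of $\frac15(1,4)$ are $(1,4),(2,3),(3,2),(4,1)$, and those of $\frac17(1,2)$ are $(1,2),(4,1)$. There $H$ crosses a single exceptional curve transversally. For $N=9$ the two crossings are distinct, as $q_2/q_1$ takes the two primitive cube roots of unity as values. So $H\simeq X_0(N)$, $H\cdot C_i=1$, and $H\cdot B=\nu_\infty+2$, where $\nu_\infty$ is the number of cusps.

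Along $H$, the bundle $K_{\tilde Z}+B$ is generated by $d\tau_1\wedge d\tau_2$ at ordinary points, by $s\,ds\wedge ds'$ at elliptic points, and by $d\log q_1\wedge d\log q_2$ at cusps. Sending $d\tau_1\wedge d\tau_2$ to $(d\tau_1)^2$ identifies its restriction to $H$ with the bundle of quadratic differentials having at most simple poles at the elliptic points and double poles at the cusps. Since $\nu_3+\nu_\infty=4$ in all four cases,
\[K_{\tilde Z}\cdot H=(-4+\nu_3+2\nu_\infty)-(\nu_\infty+2)=-2,\]
and $H^2=0$ by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take $m=8,6,8,5,7$ for $n=2,3,4,5,7$ respectively. A smooth rational curve of self-intersection $0$ is a fibre of a morphism to a curve \cite[V.4.3]{BHPV}. The base is rational because $\Theta$ dominates it. So $|H|$ defines a fibration $\tilde Z\to\P^1$ over $\Q$. The components of $B$ other than $C_1,C_2$ which do not lie above $\Sigma$ are disjoint from $H$, hence contained in fibres.

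For $x\in\Theta(\Q)$, let $H_x$ be the fibre through $x$. For all but finitely many $x$, it is isomorphic to $\P^1_\Q$, and the boundary of $H_x\to Z(m)$ consists of the two rational points $c=H_x\cap C_2$ and $c'=H_x\cap C_1$, with $j_1(c)$ finite. As $x$ tends $2$-adically to $x_0$, so does $c$. Since $x_0$ lies above $\Sigma$, the image of $c$ is in $\Omega_2$ for $x$ close to $x_0$. Proposition \ref{spec}, with $t_0=x$ and $p=2$, now gives infinitely many of the required pairs on each of infinitely many fibres. These points are Zariski dense in $Z(m,1)$, and so are their images under the finite map $(j_1,j_2)$.
\end{proof}

\section{Two sporadic rational curves}\label{4}

We prove Theorem \ref{odd} by constructing, for $m=9$ and $m=11$, a morphism to which Proposition \ref{spec} applies with $p=2$.

\subsection{Level nine}
We use the fact that $X(9)\to X(3)$ is obtained by extracting cube roots of modular units, which is also the basis of Fisher's work \cite{F9}. Put
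\[w=\frac{(t-1)(t-3)(2t-3)}{5-3t},\qquad g(v)=v^4-3v^3+3tv^2-(t^2+4w)v+3w.\]
Let $v_0,\dots,v_3$ be the roots of $g$, with elementary symmetric functions $e_1,\dots,e_4$. The invariant $12e_4-3e_1e_3+e_2^2$ vanishes, so $-3\operatorname{disc}(g)$ is a square in $\Q(t)$. Newton's identities give
\begin{equation}\label{quadric}
3\sum v_i^6-\Bigl(\sum v_i^3\Bigr)^2=162\bigl(9(1-t)^2-t^3+(2-t)e_3-(3-t)w\bigr)=0.
\end{equation}

At $t=5/3$ and $t=\infty$, the Newton polygon shows that three roots have a pole, have asymptotically equal cubes, and are permuted cyclically by inertia. The fourth root tends to $3/4$ and $6/5$ respectively. There are no other poles. A root in $\Qb(t)$ would therefore be a constant taking two different values, so there is none. The splitting field $L$ of $g$ over $\Qb(t)$ has group contained in $A_4$, containing a $3$-cycle and fixing no root. So this group is $A_4$.

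The Hesse cubic $x^3+y^3+z^3=3uxyz$ is the universal curve with symplectic level $3$ structure over $\Qb$. It has fibres of type $\mathrm I_3$ at the cusps $c_0=\infty$ and $c_k=\omega^k$ for $k=1,2,3$, where $\omega$ is a primitive cube root of unity. Its invariant $j(u)\in\Q(u)$ is the quotient by the group $A_4$ of M\"obius maps permuting the cusps. The formulas
\begin{equation}\label{segre}
V_0=3,\qquad V_k=(u-c_k)(u'-\bar c_k)\quad(k=1,2,3)
\end{equation}
identify $\P^1\times\P^1$ with the quadric $(\sum V_i)^2=3\sum V_i^2$ in $\P^3$. The plane $V_i=0$ cuts out the lines $u=c_i$ and $u'=\bar c_i$. By \eqref{quadric}, we can define $u,u'\in L$ by
\[(V_0:V_1:V_2:V_3)=(v_0^3:v_1^3:v_2^3:v_3^3).\]

\begin{lem}
The functions $j_1=j(u)$ and $j_2=j(u')$ lie in $\Q(t)$, and they come from a morphism $f:\P^1\to Z(9)$ over $\Q$.
\end{lem}

\begin{proof}
Even permutations of the $V_i$ preserve both rulings of the quadric. They act on $u$ and $u'$ by M\"obius maps which permute the $c_i$, respectively the $\bar c_i$, accordingly. So they fix $j_1$ and $j_2$. An automorphism over $\Q(t)$ permutes the $v_i$ oddly exactly when it moves $\omega$, and conjugating $\omega$ in \eqref{segre} amounts to exchanging $V_1$ and $V_2$. Hence $j_1,j_2\in\Q(t)$. They are nonconstant, because $A_4$ moves $u$ and $u'$.

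Choose $E_i/\Q(t)$ with invariant $j_i$. Let $\rho_i$ be the representation of the absolute Galois group of $\Qb(t)$ on $E_i[9]$, taken in $\SL_2(\Z/9)/\pm1$, in a basis lifting the level structure given by $u$ or $u'$. The cusps correspond to the four lines $\langle e_c\rangle\subset\F_3^2$. The monodromy of the Hesse family around $c$ is $1+3N_c$ modulo $9$, where $N_c(x)=\langle x,e_c\rangle e_c$. These matrices commute, so on $G_L$ we have
\[\rho_1=1+3\sum_{k=1}^3\kappa(u-c_k)N_{c_k},\qquad\rho_2=1+3\sum_{k=1}^3\kappa(u'-\bar c_k)N_{\bar c_k},\]
where $\kappa(a):G_L\to\F_3$ is the cubic Kummer character of $a$.

Let $\gamma\in\GL_2(\F_3)$ induce the transposition $c\mapsto\bar c$ of the lines. Then $\det\gamma=-1$, so $\gamma N_c\gamma^{-1}=-N_{\bar c}$. Moreover $(u-c_k)(u'-\bar c_k)=3(v_k/v_0)^3$ is a cube in $L$. After conjugating $\rho_1$ by a lift of $\gamma$, we therefore have $\rho_1=\rho_2$ on $G_L$. By the first paragraph, we also have $\rho_1\equiv\rho_2\pmod3$ on the whole group. Thus $\rho_2\rho_1^{-1}$ is a cocycle of $A_4$ with values in $\mathfrak{sl}_2(\F_3)$. It is a coboundary, since a Sylow $3$-subgroup permutes the basis $N_{c_1},N_{c_2},N_{c_3}$ freely. So there is an isomorphism $\phi:E_1[9]\to E_2[9]$ which is equivariant up to sign over $\Qb(t)$.

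The image of $\rho_1$ is an extension of $A_4$ by a $3$-group. It has no quadratic character and is absolutely irreducible modulo $3$, so $\phi$ is unique up to a scalar. A conjugate of $\phi$ over $\Q(t)$ is thus $a\phi$, and the Weil pairing forces $a^2=1$, that is $a=\pm1$. Hence $(E_1,E_2,\phi)$ is a point of $Z(9)$ over $\Q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd} for $n=9$]
One of $j_1,j_2$ is infinite exactly when some projective coordinate $V_i$ vanishes. Both are infinite exactly when two coordinates vanish or $V$ is a permutation of $(0:1:1:1)$. The latter happens at $t=5/3$ and $t=\infty$, and also at $t=1$, where $g=v(v-1)^3$. The only other points where a coordinate vanishes are $t=3$ and $t=3/2$. There exactly one root of $g$ is zero. The other three cubes are not all equal: they would equal $e_3$, and then $\sum v_i^3=27-27t+3e_3$ would force $t=1$. So exactly one $j_i$ is infinite at each of these two points.

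We claim that $t=1,5/3,\infty$ map to $\Sigma$. Work over the completion $\Q((z))$ at one of them, and twist both curves so that $E_2$ is a Tate curve. Then $\phi(\c_1[9])\simeq\mu_9\otimes\psi$ maps to $E_2[9]/\c_2[9]=\Z/9$. A square in the Galois group with cyclotomic character $4$ shows that the image is killed by $3$. Hence $\phi(\c_1[3])=\c_2[3]$, and $\psi=1$. An element with cyclotomic character $2$ now shows that the image is zero. This proves the claim, so $\partial f=\{3,3/2\}$ and we may take $t_0=1$.

It remains to check that $f(3)\in\Omega_2$. Up to exchanging the curves, $j_2$ has a pole at $t=3$, and we twist again so that $E_2$ is a Tate curve over $\Q((z))$. Inertia acts on the Tate module of $E_1$ with finite order and with trace $2$ modulo $9$, hence trivially. So $E_1$ has a good reduction $E/\Q$, in which $\phi^{-1}(\c_2[9])$ gives a subgroup $\mu\simeq\mu_9$. The curve $E/\mu$ has a rational point of order $9$. An elliptic curve over $\Q_2$ without split multiplicative reduction has odd torsion of order at most $5$. Therefore $E/\mu$, and with it $E$, is a Tate curve over $\Q_2$. Frobenius acts by $2$ on $\mu$ and trivially on $E[9]/\c[9]$, so $\mu=\c[9]$. This says that $f(3)\in\Omega_2$, and Proposition \ref{spec} applies.
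\end{proof}

\subsection{Level eleven}
Let $X/\Q$ be the curve classifying symplectic isomorphisms $E[11]\simeq\mu_{11}\times\Z/11$. It has genus $26$ and $60$ cusps, and is acted on by $G=\mathrm{PSL}_2(\F_{11})$, of order $660$. We have $Z(11,1)=(X\times X)/G$ over $\Q$, cf.\ \cite[Lemma 3.2]{F13}.

We use Klein's model \cite{Kl}; see also \cite{AR} and \cite[\S2]{F11}. Five theta series $y_k$, $k\in\Z/5$, embed $X$ in $\P^4$ over $\Q$ as a curve of degree $20$. The group $G$ acts linearly, contains the cyclic shift of the coordinates, and preserves the smooth cubic
\[\Psi=\sum_k y_k^2y_{k+1}.\]
The coordinate points $o_0,\dots,o_4$ are the five cusps having one given canonical subgroup, and they have a common stabilizer $U$ of order $11$. In the local parameter $z=q^{1/11}$ at $o_s$, we have
\begin{equation}\label{theta}
y_{s+k}/y_s\in\pm z^{b_k}(1+q\Z[[q]]),\qquad(b_0,\dots,b_4)=(0,1,10,3,6).
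\end{equation}
As $\sum b_k=20$, the coordinates vanish only at these five cusps.

Let $D\subset X\times X$ be the divisor of the polar form
\[\Pi(x,x')=\sum_k\partial_k\Psi(x)\,y_k(x'),\qquad\partial_k\Psi=2y_ky_{k+1}+y_{k-1}^2.\]
It is $G$-invariant, is defined over $\Q$, and has degrees $20$ and $40$ over the two factors. At $o_0$ the derivatives $\partial_k\Psi$ have orders $(a_0,\dots,a_4)=(1,0,2,9,6)$. In particular $\Pi(o_0,x')$ is a nonzero multiple of $y_1(x')$, so $D$ meets $\{o_0\}\times X$ only at the points $(o_0,o_s)$ with $s\ne1$. It contains no fibre of either projection, as $\Psi$ is smooth and no $\partial_s\Psi$ vanishes on $X$.

Near $(o_0,o_s)$, the form $\Pi$ is a sum of unit multiples of the monomials $z_1^{a_k}z_2^{b_{k-s}}$. This gives the following Newton polygons and Puiseux roots, where $\asymp$ denotes equality of orders.
\[\begin{array}{c|l|l}
s&\text{vertices}&\text{roots}\\\hline
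0&(0,1),(1,0)&z_2\asymp z_1\\
2&(0,6),(2,0)&z_1\asymp z_2^3\ \text{(two roots)}\\
3&(0,3),(9,0)&z_2\asymp z_1^3\ \text{(three roots)}\\
4&(0,10),(1,1),(6,0)&z_1\asymp z_2^9,\quad z_2\asymp z_1^5
\end{array}\]

Let $H\subset X\times X$ be the Hecke curve of pairs whose level structures correspond under $2\lambda$, for a $3$-isogeny $\lambda$; note that $\deg2\lambda\equiv1\pmod{11}$. It is irreducible and $G$-invariant, of degree $4$ over each factor.

\begin{lem}\label{polar}
The divisor $W=D-2H$ is effective and reduced. It has degrees $12$ and $32$ over the two factors, and $W^2=320$.
\end{lem}

\begin{proof}
Above $o_0$, the curve $H$ has one branch $z_2\asymp z_1^3$ and one branch $z_1\asymp z_2^3$. Both are $U$-stable and pass through points $(o_0,o_s)$. These five points are distinguished by the ratio of the weights of $U$ on $z_2$ and $z_1$. Since $\Pi$ is $U$-invariant, the table shows that the ratio is $3$ for $s=3$ and $1/3$ for $s=2$. So the two branches pass through $(o_0,o_3)$ and $(o_0,o_2)$ respectively.

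Away from the cusps, $H$ is embedded because $4\cdot3<11^2$, as in Lemma \ref{hecke}. Thus $H$ is smooth. The Riemann--Hurwitz formula gives $2g(H)-2=4\cdot50+60\cdot2=320$, and $K_{X\times X}\cdot H=400$, so $H^2=-80$. Also $D\cdot H=240$ and $D^2=1600$.

If $H\not\subset D$, then $H$ meets $D$ with multiplicity at least $9$ at each of the $60$ points in the orbit of $(o_0,o_3)$, contradicting $D\cdot H=240$. If $H\not\subset D-H$, then $H$ meets $D-H$ with multiplicity at least $6$ at those points, contradicting $(D-H)\cdot H=320$. So $W$ is effective, and $W^2=1600-960-320=320$. Every component of $W$ meets $\{o_0\}\times X$, where four simple roots remain. Hence $W$ is reduced.
\end{proof}

Let $\Gamma$ be the normalization of $W/G$ and let $f:\Gamma\to Z(11)$ be the natural map. By the table, $j_1$ has exactly four poles on $\Gamma$, and they map to $\Sigma$. The pole orders of $(j_1,j_2)$ there are
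\begin{equation}\label{widths}
(1,1),\quad(1,3),\quad(1,5),\quad(9,1).
\end{equation}
These are distinct, so the four points are rational.

\begin{lem}\label{bdry}
The boundary $\partial f$ consists of two points $c,c'$, conjugate over $\Q$. They are defined over $\Q_2$ and map to $\Omega_2$, and $j_1$ is finite at both.
\end{lem}

\begin{proof}
Modulo $G$, a boundary point lies above some $(x,o_0)$ with $x$ not a cusp and $\partial_0\Psi(x)=0$. Equivalently $h(x)=-2$, where $h=y_4^2/(y_0y_1)$. By \eqref{theta}, $h$ is a function of degree $2$ on $X/U$, with poles at $o_3,o_4$ and zeros at $o_0,o_2$. At each zero its expansion lies in $\pm q(1+q\Z[[q]])$. So $h=-2$ has a solution $0\ne q\in2\Z_2$ in each of the two corresponding Tate discs. These are all the solutions, and they are simple. Hence $W$ is smooth there, and we obtain two points of $\Gamma$, defined over $\Q_2$. They map to $\Omega_2$, because $o_0$ and $o_2$ have the same canonical subgroup. They are not rational, because the rational points of $X/U\simeq X_1(11)$ are cusps \cite{BM}.
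\end{proof}

\begin{lem}\label{genus}
The curve $\Gamma$ is isomorphic to $\P^1$ over $\Q$.
\end{lem}

\begin{proof}
Let $W'\subset W$ be a reduced curve of degrees $d_1,d_2$ over the two factors, and let $e(W')$ be the topological Euler characteristic of its normalization. Adjunction and the Hodge index theorem give
\begin{equation}\label{adj}
-e(W')\le W'^2+50(d_1+d_2),\qquad W'^2\le2d_1d_2.
\end{equation}

We first show that $\Gamma$ is geometrically irreducible. Each component contains one of the points \eqref{widths}, so it is defined over $\Q$. Thus $c$ and $c'$ lie on the same component. No component has $\deg j_1=1$. Indeed, it would come from the graph of a nonconstant map $X\to X$ commuting with $G$. Such a map is an automorphism inducing the identity on the $j$-line, so it is central in $G$, hence trivial. But $\Pi(x,x)=3\Psi(x)$ is not identically zero, by \eqref{theta}.

Suppose that some component avoids $c,c'$, and let $W'$ be its preimage. If the component contains $\nu$ of the points \eqref{widths}, then $(d_1,d_2)$ is the sum of the corresponding pairs. By the previous paragraph, the possibilities are $(9,1)$ with $\nu=1$, $(3,9)$ with $\nu=3$, and
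\[(2,4),\ (2,6),\ (2,8),\ (10,2),\ (10,4),\ (10,6)\quad\text{with }\nu=2.\]
Let $d$ be the larger degree and $d'$ the smaller. Counting ramification above the cusps gives $-e(W')\ge50d+60(d-\nu)$. With \eqref{adj} this yields $60(d-\nu)\le d'(2d+50)$, which is false in all eight cases. So $\Gamma$ is geometrically irreducible.

Now apply the Riemann--Hurwitz formula to the action of $G$ on the normalization of $W$. The ramification index is $11$ above each of the points \eqref{widths}. Since $j_2$ has degree $32$ on $\Gamma$, it has a zero of order prime to $3$, and above that point the index is divisible by $3$. By \eqref{adj} and Lemma \ref{polar},
\[660\Bigl(2g(\Gamma)-2+\frac{40}{11}+\frac23\Bigr)\le320+50\cdot44=2520.\]
So $660(2g(\Gamma)-2)\le-320$ and $g(\Gamma)=0$. Finally, $\Gamma$ has rational points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd} for $n=11$]
By Lemmas \ref{bdry} and \ref{genus}, Proposition \ref{spec} applies to $f$, with $p=2$ and with $t_0$ any of the points \eqref{widths}.
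\end{proof}

\section{Curves that are companions of their own twists}\label{5}

Halberstadt \cite{Ha} observed that a curve whose Galois image normalizes a Cartan subgroup is congruent to a quadratic twist of itself. Frengley \cite{Fr} classified the infinite families of such congruences, and noted that the level doubles at $2$. The congruences below are of this kind. What we add is that they give companions at the integral points close to a suitable CM point.

\subsection{A modular curve with two cusps}
Let $n\in\{8,10,12\}$. The polynomial $x^2-x+11$, of discriminant $-43$, is irreducible modulo $2$, $3$ and $5$. So the matrices $M$ over $\Z/n$ with trace $1$ and determinant $11$ form one conjugacy class, whose centralizer has surjective determinant. Let $X^+/\Q$ be the compactified modular curve of pairs $(E,\{M,1-M\})$, with $M$ such an endomorphism of $E[n]$. It is geometrically irreducible.

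\begin{lem}\label{cartan}
The curve $X^+$ has genus $0$. It has two cusps, conjugate over the real quadratic field $\Q(\zeta_n)^+$.
\end{lem}

\begin{proof}
The matrices $M=\left(\begin{smallmatrix}a&b\\c&1-a\end{smallmatrix}\right)$ are parametrized by $a\in\Z/n$ and $c\in(\Z/n)^\times$. There are $4n$ of them, so $X^+$ has degree $2n$ over the $j$-line. Conjugation by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ sends $(a,c)$ to $(a+c,c)$. Hence the cusps are indexed by $c\in(\Z/n)^\times/\pm1$, on which Galois acts through the cyclotomic character.

Conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ sends $M$ to $1-M$ when $M$ is symmetric. The congruence $a^2-a+b^2+11\equiv0$ has $2^k$ solutions modulo $2^k$, and four solutions modulo each of $3$ and $5$. So the number $\nu_2$ of elliptic points of order $2$ is at least $4,4,8$ for $n=8,10,12$. The genus is at most $n/6-\nu_2/4<1$.
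\end{proof}

Suppose that $\{M,1-M\}$ is Galois stable for a curve $E$, and let $\chi$ be the character by which Galois permutes it. For any lift $\tilde M$ of $M$ to $E[2n]$, the endomorphism $\phi=2\tilde M-1$ of $E[2n]$ depends only on $M$. It has determinant $43$, and $\sigma\phi\sigma^{-1}=\chi(\sigma)\phi$. So $\phi$ is a $2n$-congruence between $E$ and $E^\chi$.

\begin{proof}[Proof of Theorem \ref{twists}]
We take $n\in\{8,10,12\}$. The pairs built for $n=12$ will satisfy Proposition \ref{crit} for $n=6$ as well.

Let $E_0/\Q$ be a curve of conductor $43^2$ with complex multiplication by $\Z[\theta]$, where $\theta=(1+\sqrt{-43})/2$. Taking $M=\theta$ gives a rational point of $X^+$, and we choose a coordinate $t$ on $X^+\simeq\P^1$ vanishing there. At this point $\phi$ is induced by the isogeny $\sqrt{-43}:E_0\to E_0^{-43}$. Both curves have good reduction at the primes dividing $n$.

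Since $j(E_0)\neq0,1728$, there is an elliptic curve $E_t$ over a Zariski neighbourhood of $t=0$, with invariant $j(t)$, which specializes to $E_0$. After shrinking the neighbourhood, we obtain a $2n$-congruence $\phi_t$ between $E_t$ and $E_t^{d(t)}$, where $d(t)\in\Q(t)$ and $d(0)=-43$. We choose Weierstrass equations for both families which specialize to minimal equations at $t=0$.

Let $p\mid n$. We claim that condition (c) holds at $p$ whenever $t$ is $p$-adically small. Substitute $t=p^az$ with $a$ large. Then both equations define elliptic curves over $\Lambda=\Z_p[[z]]$, and $\phi_t$ is defined over $\Lambda[1/p]$. The coordinate rings of the two $2n$-torsion group schemes are free over $\Lambda$, so $\phi_t^*$ is given by a matrix over $\Lambda[1/p]$. At $z=0$ this matrix is invertible over $\Z_p$, because $\phi_0$ comes from an isogeny of degree prime to $2n$. The same then holds for all small $z\in p\Z_p$, which proves the claim. For such $t$ we also have $d(t)\in-43(\Q_p^\times)^2$, so $d(t)$ is not a square.

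Let $K=\Q(\zeta_n)^+$, and let $u\in K(t)$ have a simple zero at one cusp, a simple pole at the other, and value $1$ at $t=0$. It identifies $X^+(\Q)$ with the elements of norm $1$ in $K$, and $j$ is a Laurent polynomial in $u$. Fix a unit $\epsilon\in K$ of norm $1$ and infinite order, and define $t_k\in X^+(\Q)$ by $u(t_k)=\epsilon^k$. Then $j(t_k)$ is integral outside a finite set of primes $S$ independent of $k$, which we take to contain the divisors of $n$. For all sufficiently divisible $k$, the point $t_k$ is close to $0$ at every prime of $S$. Hence $j(t_k)\in\Z$, condition (c) holds at the primes dividing $n$, and condition (a) holds at all others. By Proposition \ref{crit}, $E_{t_k}$ and its twist by $d(t_k)$ are $n$-Selmer companions over every number field.

We get infinitely many $j$-invariants, and only finitely many rational $j$-invariants have complex multiplication. A curve $E$ without complex multiplication is not isogenous over $\Q$ to a nontrivial quadratic twist. Indeed, such an isogeny would give a nonzero element of $\mathrm{End}_{\Qb}(E)=\Z$ on which Galois acts by a nontrivial character.
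\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Some remaining questions}\label{questions}
Mazur and Rubin conjecture that $n$-Selmer companions are $n$-congruent \cite[\S7]{MR}. Together with the Frey--Mazur conjecture, this would make Theorem \ref{main} false for all large $n$. More precisely, Fisher \cite[\S1]{F13} suggests that infinitely many pairs of $j$-invariants of non-isogenous $p$-congruent curves over $\Q$ exist only for primes $p\le13$. If so, $13$ is the only prime level left undecided. The construction of \S\ref{5} also stops at $n=12$: for larger $n$ the analogue of $X^+$ has at least three cusps, and so has finitely many integral points.

\begin{q}
Are there infinitely many pairs of $j$-invariants of non-isogenous $13$-Selmer companions over $\Q$?
\end{q}

\begin{q}
For $n=6$, can the pairs in Theorem \ref{main} be taken to be non-isogenous over $\Qb$?
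\end{q}

For $n=8,10,12$, the analogous statement would be expected to require infinite families of $2n$-congruences between geometrically non-isogenous curves. We know of no such family.

\begin{thebibliography}{99}
\bibitem{AR} A. Adler and S. Ramanan, \textit{Moduli of abelian varieties}, Lecture Notes in Math. 1644, Springer, 1996.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \textit{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BM} G. Billing and K. Mahler, \textit{On exceptional points on cubic curves}, J. London Math. Soc. 15 (1940), 32--43.
\bibitem{DR} P. Deligne and M. Rapoport, \textit{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{F11} T. Fisher, \textit{On families of $7$- and $11$-congruent elliptic curves}, LMS J. Comput. Math. 17 (2014), 536--564.
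\bibitem{F9} T. Fisher, \textit{On families of $9$-congruent elliptic curves}, arXiv:1504.07891.
\bibitem{F13} T. Fisher, \textit{On families of $13$-congruent elliptic curves}, arXiv:1912.10777.
\bibitem{Fr} S. Frengley, \textit{Congruences of elliptic curves arising from non-surjective mod $N$ Galois representations}, arXiv:2111.05813.
\bibitem{Fr12} S. Frengley, \textit{On $12$-congruences of elliptic curves}, arXiv:2208.05842.
\bibitem{Ha} E. Halberstadt, \textit{Sur la courbe modulaire $X_{\text{nd\'ep}}(11)$}, Experiment. Math. 7 (1998), 163--174.
\bibitem{KS} E. Kani and W. Schanz, \textit{Modular diagonal quotient surfaces}, Math. Z. 227 (1998), 337--366.
\bibitem{Ke} M. A. Kenku, \textit{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982), 199--202.
\bibitem{Kl} F. Klein, \textit{Ueber die Transformation elfter Ordnung der elliptischen Functionen}, Math. Ann. 15 (1879), 533--555.
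\bibitem{Ma} B. Mazur, \textit{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.
\bibitem{MR} B. Mazur and K. Rubin, \textit{Selmer companion curves}, Trans. Amer. Math. Soc. 367 (2015), 401--421.
\bibitem{Nac} F. Naccarato, \textit{The arithmetic of critical values II: critical elliptic curves}, arXiv:2608.29836.
\bibitem{ST} J.-P. Serre and J. Tate, \textit{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.
\bibitem{Sp} H. Spencer, \textit{Constructing families of $3$-Selmer companions}, arXiv:2502.01351.
\end{thebibliography}

\end{document}
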